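\documentclass[twocolumn,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DeclareMathOperator{\tr}{tr}
\newcommand{\rr}{\mathbf{r}}

\begin{document}

\title{Berezinskii-Kosterlitz-Thouless transitions in a magnetized spin-1 superfluid:\\ exact locking of superflows and analytic phase boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of the two-dimensional ferromagnetic spin-1 Bose gas show a cross-over, with increasing axial magnetization, to a regime where mass and spin superfluidity coincide. We show that this regime is a distinct phase and calculate its boundary. For the lattice classical-field model we prove that the three superfluid densities are exactly equal, and that transverse spin correlations decay exponentially, once the magnetic potential exceeds a threshold. At every nonzero temperature this threshold lies strictly below its ground-state value. At low temperature we obtain both boundaries of the broken-axisymmetric phase, and the jumps in the superfluid densities across them, with no adjustable parameters. In the limit of weak spin interactions we obtain the entire phase diagram and all superfluid densities in closed form.
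\end{abstract}

\maketitle

\section{Introduction}

A two-dimensional (2D) Bose gas becomes superfluid through a Berezinskii-Kosterlitz-Thouless (BKT) transition~\cite{Berezinskii,KT}, at which the superfluid density jumps by a universal amount~\cite{NK}. A spinor gas conserves axial magnetization as well as atom number~\cite{Ho,Ohmi,review}, and can therefore carry more than one kind of superflow. In the easy-plane phase of the ferromagnetic spin-1 gas, mass and spin superfluidity appear at separate temperatures~\cite{Kobayashi,U23}.

Underwood \emph{et al.}~\cite{U24} simulated this gas at nonzero magnetic potential $\lambda$. They found a mass superfluid, a phase with independent mass and spin superflows, and an ``easy-axis superfluid'' in which the two superflows coincide although the gas is only partly magnetized. They described the entry into the last regime as a cross-over, and located it at a value $\lambda_c(T)$ below the quadratic Zeeman energy $q$. They also related the correlation exponents to the superfluid densities. The finite-temperature densities and phase boundaries were determined numerically, as in a later study~\cite{U25}. Other approaches include Hartree-Fock theory in three dimensions~\cite{HF} and vortex renormalization equations for coupled superfluids~\cite{Kruger,Karle,Golic}, which take the short-distance stiffnesses as input.

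In this paper we treat the magnetized gas analytically. We first prove that the locking of the two superflows is exact, and that $\lambda_c(T)<q$, at every nonzero temperature and for all stable ferromagnetic couplings. On a coarse lattice at low temperature we also prove that a phase transition must be crossed to reach the locked phase. We then derive the low-temperature transition lines, finding $q-\lambda_c\propto T\ln(1/T)$ with both constants determined. Finally, we solve the problem at all temperatures in the limit of weak spin interactions. The lattice results are mathematical proofs. The other two calculations are asymptotic expansions, with small parameters that we identify.

\section{Formalism}

\subsection{System}

We use the classical-field description of Ref.~\cite{U24}. The field $\Psi=(\psi_1,\psi_0,\psi_{-1})^{\mathrm T}$ has density $n=\Psi^\dagger\Psi$ and spin density $\mathbf F$, and its interaction energy density is $(g_nn^2+g_s|\mathbf F|^2)/2$. We write $s=-g_s$ and $g=g_n-s$, and assume $s,g,q>0$ and $\lambda\ge0$. Introducing $S=\psi_0^2-2\psi_1\psi_{-1}$, so that $|\mathbf F|^2=n^2-|S|^2$, the grand-canonical energy is
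\begin{equation}\label{eq:H}
\begin{split}
H&=\int d\rr\left[\frac{\hbar^2}{2M}|\nabla\Psi|^2+V(\Psi)\right],\\
V&=\sum_m(qm^2-\lambda m-\mu)|\psi_m|^2+\frac g2n^2+\frac s2|S|^2 .
\end{split}
\end{equation}
Here $M$ is the atomic mass and $\mu>0$ is the chemical potential.

The minima of $V$ can be chosen real. Setting $\psi_{\pm1}=(b\pm a)/\sqrt2$ and $\psi_0=c$ gives
\begin{equation}\label{eq:Vreal}
\begin{split}
V={}&\frac g2n^2-\mu n+q(a-xb)^2\\
&+q(1-x^2)b^2+\frac s2(n-2b^2)^2 ,
\end{split}
\end{equation}
where, throughout,
\begin{equation}
x=\lambda/q,\qquad y=1+x^2 .
\end{equation}
There are three ground-state phases~\cite{Murata}. The polar phase occurs for $\lambda^2<q^2-2qs\mu/g_n$ and has only $\psi_0\neq0$. The easy-axis phase occurs for $\lambda>q$ and has only $\psi_1\neq0$. Between them lies the broken-axisymmetric phase, in which all components are occupied, with
\begin{equation}\label{eq:BA}
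a=xb,\qquad \frac{b^2}{n}=\frac12\left(1-\frac{q^2-\lambda^2}{2qsn}\right).
\end{equation}

\subsection{Superfluid densities and vortex unbinding}

Consider an $L\times L$ periodic box, and impose a phase gradient $\kappa_n+m\kappa_s$ on component $m$ along one axis. The response of the free energy $F$ defines the symmetric matrix~\cite{U24}
\begin{equation}\label{eq:rho}
\rho_{ij}=\frac{M}{\hbar^2L^2}\frac{\partial^2F}{\partial\kappa_i\partial\kappa_j}\bigg|_{\kappa=0},\qquad i,j\in\{n,s\}.
\end{equation}
Coherence is measured by $G_m(\rr)=\langle\psi_m^*(\rr)\psi_m(\mathbf 0)\rangle$ and $G_\perp(\rr)=\langle\mathbf F_\perp(\rr)\cdot\mathbf F_\perp(\mathbf 0)\rangle$. We express temperature as a density,
\begin{equation}
\tau=\frac{Mk_BT}{2\pi\hbar^2},
\end{equation}
so the scaled temperature of Ref.~\cite{U24} is $\mathcal T=2\pi g_n\tau/\mu$. When $\rho$ is invertible the correlations decay as powers of $|\rr|$, with exponents~\cite{U24}
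\begin{equation}\label{eq:eta}
\eta_m=\tau\,(1,m)\,\rho^{-1}(1,m)^{\mathrm T},\qquad \eta_\perp=\tau(\rho^{-1})_{ss}.
\end{equation}

A vortex is labeled by two integers $\bm\nu=(\nu_n,\nu_s)^{\mathrm T}$, with circulation $\nu_n+m\nu_s$ in component $m$. Its energy is $(\pi\hbar^2/M)\bm\nu^{\mathrm T}\rho\bm\nu\ln L$. Standard BKT theory~\cite{NK,Kruger,Karle} then gives unbinding at $\bm\nu^{\mathrm T}\rho\bm\nu=4\tau$. Free vortices relax any twist parallel to $\bm\nu$. Minimizing over such twists gives the jump
\begin{equation}\label{eq:jump}
\rho\to\rho-\frac{(\rho\bm\nu)(\rho\bm\nu)^{\mathrm T}}{4\tau},
\end{equation}
provided the remaining superflow is stable. Unbinding of $\bm\nu=(0,1)^{\mathrm T}$ leaves a mass superfluid. Unbinding of $\bm\nu=(1,-1)^{\mathrm T}$ leaves $\rho_{nn}=\rho_{ns}=\rho_{ss}$. The proofs in Sec.~\ref{sec:exact} do not rely on this picture.

\subsection{Model and regularization}

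The classical field requires a short-distance cutoff. For the proofs we use a periodic $\mathcal N\times\mathcal N$ lattice with even $\mathcal N\geq4$ and spacing $\Delta x$. The Boltzmann weight is $e^{-\beta\mathcal H}$, where
\begin{equation}\label{eq:lattice}
\mathcal H=J\sum_{\langle\rr\rr'\rangle}|\Psi_\rr-\Psi_{\rr'}|^2+\sum_\rr V(\Psi_\rr),
\end{equation}
with $J=\hbar^2/2M\Delta x^2$ and $\beta=\Delta x^2/k_BT$.

The expansions hold for any spin-independent cutoff. It enters through
\begin{equation}\label{eq:I}
I(\omega)=\int\frac{d\mathbf k}{(2\pi)^2}\frac{k_BT}{\epsilon_{\mathbf k}+\omega}\simeq\tau\ln\frac\Lambda\omega\qquad(\omega\ll\Lambda),
\end{equation}
where $\epsilon_{\mathbf k}$ is the kinetic energy. This defines the cutoff energy $\Lambda$, which equals $32J$ on the lattice.

We use one numerical constant from the literature. A weakly coupled scalar field with energy density
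\begin{equation}\label{eq:scalar}
\frac{\hbar^2}{2M}|\nabla\phi|^2+\Delta|\phi|^2+\frac u2|\phi|^4
\end{equation}
has its BKT transition at~\cite{PRS}
\begin{equation}\label{eq:PRS}
-\Delta=2u\tau\ln\frac{\xi_\mu\Lambda}{2\pi u\tau},\qquad \xi_\mu=13.2\pm0.4 .
\end{equation}

\section{Analytic results}

\subsection{The easy-axis superfluid as a distinct phase}\label{sec:exact}

We begin with two rigorous statements about the lattice model~\eqref{eq:lattice}.

\emph{Result 1.} For any $g,s,q,\mu,J,T>0$ there is a $\delta>0$ with the following property. For each $\lambda>q-\delta$ there are finite $C$ and $\xi$, independent of system size, such that
\begin{gather}
0\le G_0(\rr),\,G_{-1}(\rr),\,G_\perp(\rr)\le Ce^{-|\rr|/\xi},\label{eq:expdecay}\\
|\rho_{nn}-\rho_{ns}|+|\rho_{ns}-\rho_{ss}|\le Ce^{-L/\xi}.\label{eq:lock}
\end{gather}

The three superfluid densities are thus exactly equal in the thermodynamic limit, even though $\langle F_z\rangle<\langle n\rangle$. Independent mass and spin superflows require $\lambda\le q-\delta$, so
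\begin{equation}
\lambda_c(T)<q\quad\text{for all }T>0 .
\end{equation}

The proof is in Appendix~\ref{app:loops}. It represents each atom by two spin-$1/2$ strands, which close into up loops and down loops. The superfluid densities differ only if down loops wind around the box. A down strand costs energy $\lambda-q$, and two down strands in the same atom cost a further $2q$. Thermal fluctuations supply a nonzero density of small down loops, which repel a long one. Long down loops are therefore suppressed even when $\lambda$ is slightly below $q$.

\emph{Result 2.} Fix $g,s,q,\mu>0$ and a compact interval of $\lambda$ inside one ground-state phase. There is a $J_0>0$ such that, for $0<J\le J_0$ and $T\le T_0(J)$, the correlation $G_m$ of each component occupied in the ground state is bounded below by a power of $|\rr|$ in the thermodynamic limit. In the broken-axisymmetric phase the same holds for $G_\perp$.

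Appendix~\ref{app:power} deduces this from a theorem of Dario and Garban~\cite{DG}. For small $J$ and $T$, the inverse correlation length of $G_\perp$ therefore vanishes on an interval of $\lambda$ and is positive for $\lambda>q-\delta$. It cannot be analytic in $\lambda$, so a phase transition separates the two regimes. Result 2 also shows that $G_1$ has quasi-long-range order for $\lambda>q$ at small $J$ and $T$, so the locked phase is different from the normal gas.

\subsection{Phase boundaries at low temperature}\label{sec:lowT}

We now locate the transitions as $\tau/n\to0$, with the couplings and cutoff fixed. Here $n$ denotes the ground-state density.

At either edge of the broken-axisymmetric phase a single complex mode $\phi$ becomes soft. The remaining modes are the phase of the majority component, a density mode with static gap $D_n$, and two real spin modes with static gap $D_s$. The majority phase has stiffness $n\gg\tau$, so its vortices stay bound and it couples to $\phi$ only through gradients. Critical fluctuations of $\phi$ occur at energies of order $u\tau$, far below $D_n$ and $D_s$. The gapped modes can therefore be integrated out perturbatively, leaving the scalar theory~\eqref{eq:scalar}. Each edge is then a BKT transition, located by Eq.~\eqref{eq:PRS}. Appendix~\ref{app:oneloop} gives $u$ at tree level and $\Delta$ to one loop, which determines the boundaries through order $T$.

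At the easy-axis edge $\phi=\psi_0$ and $n=\mu/g$. For $\Lambda\gg D_s$ we find
\begin{equation}\label{eq:EA}
\begin{gathered}
\lambda_c(T)=q-2u\tau\ln\frac{\xi_\mu D_s}{2\pi u\tau},\\
u=\frac{sq}{q+sn},\qquad D_s=2(q+sn).
\end{gathered}
\end{equation}
Corrections are of order $T^2$, up to logarithms. The cutoff and the density mode have both dropped out, and $s/g_n$ need not be small. For a sharp circular cutoff comparable to $D_s$, one replaces $D_s$ in the logarithm by $D_s\Lambda/(D_s+\Lambda)$. With the couplings of Ref.~\cite{U24}, $s=0.1g_n$ and $q=0.1\mu$, Eq.~\eqref{eq:EA} becomes
\begin{equation}
\lambda_c/\mu\simeq0.1-0.0151\,\mathcal T\ln(118/\mathcal T).
\end{equation}

The field $\psi_0$ feels only the twist $\kappa_n$, and its stiffness at the transition is $4\tau$. To leading order, $\rho_{nn}-\rho_{ss}$ therefore drops from $2Mk_BT/\pi\hbar^2$ to zero at $\lambda_c$. Since $\psi_{-1}\propto\phi^2$, the exponents on the ordered side of the line approach
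\begin{equation}
\eta_0=\eta_\perp=\tfrac14,\qquad\eta_{-1}=1\qquad(T\to0).
\end{equation}
This gives an explicit case of the exponents above $1/4$ reported in Ref.~\cite{U24}.

At the polar edge $n=\mu/g_n$, and the soft mode is
\begin{equation}\label{eq:softmode}
\psi_1=\frac{1+x}{\sqrt{2y}}\,\phi,\qquad\psi_{-1}=\frac{1-x}{\sqrt{2y}}\,\phi^* .
\end{equation}
For $\Lambda\gg D_n,D_s$ the spin transition lies at
\begin{multline}\label{eq:polar}
\sqrt{\lambda^2+s^2n^2}+sn-q=2u\tau\ln\frac{\xi_\mu D_s}{2\pi u\tau}\\
+(4g+2s)p\,\tau\ln\frac{\Lambda}{D_s}+\frac{\gamma_n\tau}{2}\ln\frac{D_s}{D_n},
\end{multline}
where now
\begin{equation}\label{eq:polarpar}
\begin{gathered}
u=\frac{4sg}{g_ny^2},\quad p=\frac{2s}{g_ny},\quad D_s=qy,\quad D_n=2\mu,\\
\gamma_n=-2g_np(1-p)+\frac{16s^2nx^2}{y^2(D_n-D_s)} .
\end{gathered}
\end{equation}
The term containing $\Lambda$ is the Hartree-Fock shift of $\mu$. The last term of Eq.~\eqref{eq:polar} stays finite at $D_n=D_s$. For $\lambda=0$ the spin transition temperature vanishes as $(2sn-q)/|\ln(1-q/2sn)|$. This corrects the linear estimate of Ref.~\cite{U23} by a logarithm.

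Inserting Eq.~\eqref{eq:softmode} in the kinetic energy shows that $\phi$ feels the twist $\kappa_s+(2x/y)\kappa_n$. The remaining term, proportional to $\kappa_n^2|\phi|^2$, is continuous across the transition. The jumps are therefore
\begin{equation}\label{eq:steps}
\begin{gathered}
(\Delta\rho_{ss},\Delta\rho_{ns},\Delta\rho_{nn})=\frac{2Mk_BT}{\pi\hbar^2}\,(1,\chi,\chi^2),\\
\chi=\frac{2\lambda q}{q^2+\lambda^2},
\end{gathered}
\end{equation}
which has the form of Eq.~\eqref{eq:jump}. The last entry gives the height of the second step in the mass superfluid density, a feature observed in Ref.~\cite{U24}.

\subsection{Phase diagram for weak spin interactions}

For weak spin interactions the low-temperature restriction can be removed. We take
\begin{equation}
\mathcal L=\ln(g_n/s)\to\infty
\end{equation}
with $q/sn$, $\lambda/q$, $\Lambda/\mu$ and $\tau\mathcal L/n$ fixed, where $n=\mu/g_n$. The density and spin healing lengths are then widely separated, $\xi_s/\xi_n\sim e^{\mathcal L/2}$.

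Fluctuations on scales below $\xi_n$ give corrections of order $\tau/n\sim1/\mathcal L$. On larger scales the density is frozen, and $\Psi=\sqrt n\,\zeta$ with $\zeta$ a unit vector in six real dimensions. The gradient energy is that of the O(6) nonlinear sigma model, with dimensionless stiffness $K_0=n/2\pi\tau$. Between $\xi_n$ and $\xi_s$ the Zeeman and spin interaction energies are weak perturbations.

The stiffness flows with logarithmic length $l$ as $dK/dl=-2/\pi$~\cite{Polyakov}. At $l=\mathcal L/2$ it has fallen by the factor
\begin{equation}\label{eq:z}
z=\frac{K}{K_0}=1-\frac{T}{T_*},\qquad k_BT_*=\frac{\pi\hbar^2n}{M\ln(g_n/s)} .
\end{equation}
In a step $dl$ each tangential component of $\zeta$ fluctuates with variance $dl/2\pi K$. A function $h(\zeta)$ therefore obeys $dh/dl=\nabla^2_{S^5}h/4\pi K$. A spherical harmonic of degree $j$ has eigenvalue $-j(j+4)$, so its coefficient is multiplied by $z^{j(j+4)/8}$~\cite{BZL}. This method is familiar from weakly anisotropic magnets~\cite{PN,Hikami}.

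Up to a constant, the Zeeman energy is a harmonic of degree two. The six-dimensional Laplacian gives $\nabla^2|S|^2=16n$ and $\nabla^2n^2=32n$, so $|S|^2-n^2/2$ is a harmonic of degree four. The two terms are reduced by $z^{3/2}$ and $z^4$ respectively. Up to a constant, the potential at scale $\xi_s$ is then
\begin{equation}\label{eq:Veff}
nz^{3/2}\Big[\sum_m(qm^2-\lambda m)|\zeta_m|^2+\frac{snz^{5/2}}{2}|S(\zeta)|^2\Big].
\end{equation}

For $T>T_*$ the flow reaches strong coupling on a scale much shorter than $\xi_s$, and the gas is normal. For fixed $T/T_*<1$ the stiffness at $\xi_s$ is still of order $\mathcal L$. Vortices and the remaining fluctuations are then negligible away from the phase boundaries, and we may minimize Eq.~\eqref{eq:Veff}. This is the ground-state problem with $s$ replaced by $sz^{5/2}$. Equation~\eqref{eq:BA} gives the superfluid densities and magnetization
\begin{equation}\label{eq:solution}
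\begin{gathered}
\rho=nz\begin{bmatrix}1&2xw\\2xw&yw\end{bmatrix},\qquad
\langle F_z\rangle=2xw\,nz^{3/2},\\
w=\frac12\left(1-\frac{q^2-\lambda^2}{2qsn\,z^{5/2}}\right).
\end{gathered}
\end{equation}
These expressions apply when $\lambda<q$ and $w>0$. The mass superfluid is obtained by setting $w=0$, and the easy-axis superfluid ($\lambda>q$) by setting $x=1$ and $w=1/2$.

The mass transition thus occurs at $T_n=T_*$. The spin transition occurs at
\begin{equation}\label{eq:Ts}
\frac{T_s}{T_n}=1-\left(\frac{q^2-\lambda^2}{2q|g_s|n}\right)^{2/5}
\end{equation}
for $0\le q^2-\lambda^2\le2q|g_s|n$, and $T_s=T_n$ for $\lambda\ge q$. The spin transition temperature rises with $\lambda$ and merges with $T_n$, as seen in the simulations of Ref.~\cite{U24}. The relative shift of $\lambda_c$ in Eq.~\eqref{eq:EA} is of order $\ln\mathcal L/\mathcal L$ here, and does not appear at leading order.

Equations~\eqref{eq:eta} and~\eqref{eq:solution} give all four exponents in the phase with two superflows:
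\begin{equation}
\begin{gathered}
\eta_\perp=\frac{\tau}{nzw(y-4x^2w)},\qquad \eta_0=yw\,\eta_\perp,\\
\eta_{\pm1}=(1+yw\mp4xw)\,\eta_\perp .
\end{gathered}
\end{equation}
Eliminating $z$ and $w$ gives two relations free of coupling constants,
\begin{equation}\label{eq:relations}
\rho_{ns}=\chi\rho_{ss},\qquad \langle F_z\rangle=\rho_{ns}\sqrt{\rho_{nn}/n}.
\end{equation}
With Eq.~\eqref{eq:jump}, the first extends the jumps~\eqref{eq:steps} to the whole line~\eqref{eq:Ts} for $\lambda<q$. The second also holds in the easy-axis superfluid, where it fixes the partial magnetization as $\langle F_z\rangle/n=(\rho_{nn}/n)^{3/2}$.

The exponent in Eq.~\eqref{eq:Ts} can be checked against the independent calculation of Sec.~\ref{sec:lowT}. For $s\ll g_n$, the terms proportional to $\mathcal L$ on the right of Eq.~\eqref{eq:polar} sum to $(8+2)s\tau\mathcal L/y$. Near the boundary the left side is $[2sn-q(1-x^2)]/y$. Hence $q(1-x^2)=2sn(1-5\tau\mathcal L/n)$, which is $2snz^{5/2}$ to first order in $T$.

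Equation~\eqref{eq:Veff} also suggests why Ref.~\cite{U24} found the transitions to merge where the $m=1$ and $m=0$ densities are equal. For small $z$ and $\lambda\approx q$, the $m=-1$ component is frozen out first. The remaining potential is a quadratic polynomial in $|\zeta_1|^2-|\zeta_0|^2$. Where its linear term vanishes, the exchange $\zeta_1\leftrightarrow\zeta_0$ is a symmetry. This symmetry equates the two densities and interchanges the mass and easy-axis superfluids. We offer this as an interpretation, since the expansion does not resolve the merging region.

\section{Conclusion}

We have shown that the easy-axis superfluid of the ferromagnetic spin-1 gas is a distinct phase. Its mass and spin superflows are exactly locked, and thermal fluctuations extend the locking to $\lambda<q$ at every nonzero temperature. At low temperature the phase is entered through a BKT transition on the line~\eqref{eq:EA}. For weak spin interactions, Eqs.~\eqref{eq:z}, \eqref{eq:solution} and~\eqref{eq:Ts} give the phase diagram and superfluid densities in terms of the microscopic couplings.

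The results have different ranges of validity. Result 1 holds for all stable ferromagnetic couplings of the lattice classical field, but gives no useful value of $\delta$. Result 2 requires weak hopping, and bounds correlations rather than the stiffness. Equations~\eqref{eq:EA} and~\eqref{eq:polar} have corrections that vanish as a power of $T$, and are the best suited to quantitative tests. The weak-interaction solution has only logarithmic accuracy. Sizable corrections should be expected for $^{87}$Rb, where $\mathcal L\approx5$, and it is only qualitative for the couplings of Ref.~\cite{U24}. We have not made a quantitative comparison with simulation data.

It remains to determine the structure of the region where the transitions merge. Two vortex species are nearly marginal there, and the unbinding of one may trigger the other~\cite{Karle}.

\appendix

\section{Proof of Result 1}\label{app:loops}

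We combine the local times of Ref.~\cite{BFS} with spin-$1/2$ loops of the kind used for quantum ferromagnets~\cite{Toth,Nachtergaele}. Loop methods were used in Refs.~\cite{BU,LT} to prove exponential decay in an applied field. The additional step here handles $\lambda\le q$, where the effective field $\lambda-q$ vanishes or has the wrong sign.

Lengths are in units of $\Delta x$. Constants may depend on the parameters, but not on $\mathcal N$, on positions, or on loop sizes. The constants $C_0$, $B$ and $\vartheta$ below are uniform for $\lambda$ in a bounded interval.

\subsection{Loop representation}

Define a symmetric matrix with indices in $\{\uparrow,\downarrow\}$,
\begin{equation}
\Phi=\begin{bmatrix}\psi_1&\psi_0/\sqrt2\\ \psi_0/\sqrt2&\psi_{-1}\end{bmatrix}.
\end{equation}
Then $n=\tr\Phi^\dagger\Phi$ and $|S|^2=4|\det\Phi|^2=2n^2-2\tr[(\Phi^\dagger\Phi)^2]$, so
\begin{equation}\label{eq:Hloop}
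\begin{split}
\mathcal H={}&-J\sum_{(\rr,\rr')}\tr\Phi_\rr^\dagger\Phi_{\rr'}-s\sum_\rr\tr[(\Phi_\rr^\dagger\Phi_\rr)^2]\\
&+\sum_\rr\Big[v(n_\rr)+\sum_me_m|\psi_m(\rr)|^2\Big].
\end{split}
\end{equation}
The first sum is over ordered neighbors, $v(n)=(4J+q-\lambda-\mu)n+(g/2+s)n^2$, and $(e_1,e_0,e_{-1})=(0,\lambda-q,2\lambda)$. Assign $d=0$ to $\uparrow$ and $d=1$ to $\downarrow$. A matrix element with indices $d,d'$ then has energy
\begin{equation}\label{eq:e}
e=(\lambda-q)(d+d')+2q\,dd' .
\end{equation}

Expand $e^{-\beta\mathcal H}$ in the first two sums of Eq.~\eqref{eq:Hloop}. We call their terms \emph{hops} (from $\rr'$ to $\rr$) and \emph{vertices}. The series converges absolutely, because the monomials of a vertex have total modulus at most $n^2$, and $g>0$.

At each site only monomials $\prod_m|\psi_m|^{2k_m}$ survive the phase integrals. Write each $|\psi_m|^2$ as a sum of $k_m+1$ nonnegative variables. This gives
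\begin{multline}\label{eq:site}
\int\prod_m\frac{d^2\psi_m}{\pi}|\psi_m|^{2k_m}e^{-\beta e_m|\psi_m|^2}\,e^{-\beta v(n)}\\
=\prod_mk_m!\int\prod_\alpha dt_\alpha\,e^{-\beta e_\alpha t_\alpha}\,f\Big(\sum_\alpha t_\alpha\Big),
\end{multline}
where there are $k_m$ \emph{times} $t_\alpha\geq0$ with $e_\alpha=e_m$, and
\begin{equation}
f(t)=\int_{\mathbb R_+^3}d^3u\;e^{-\beta\sum_me_mu_m-\beta v(t+\sum_mu_m)} .
\end{equation}
The factor $\prod_mk_m!$ counts the ways to pair each $\psi_m$ with a $\psi_m^*$, and we attach one time to each pair. In matrix notation, pairing $\Phi_{ij}$ with $\Phi^*_{kl}$ gives $(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/2$. We treat these two terms as separate diagrams.

Every hop and every pair now carries two index lines, which we call \emph{strands}. Each index contraction joins a $\Phi$ to a $\Phi^*$, so the strands are consistently oriented along the hops. They close into loops, each labeled up or down. A labeled diagram has weight
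\begin{equation}\label{eq:weight}
\Omega_0\exp\Big(-\beta\sum_\alpha e_\alpha t_\alpha\Big),
\end{equation}
where $e_\alpha$ is given by Eq.~\eqref{eq:e} and $\Omega_0>0$ does not depend on the labels. Dividing by the partition function $Z$ gives a probability measure on diagrams.

\subsection{Bound on dense regions}

Let $h_\rr$ be the number of hops arriving at $\rr$, and let $t_\rr$ be the sum of the times at $\rr$. For any set of sites $A$,
\begin{equation}\label{eq:moment}
\Big\langle\exp\sum_{\rr\in A}(t_\rr+h_\rr)\Big\rangle\le C_0^{|A|}.
\end{equation}
To prove this, note that $e^{h_\rr}$ multiplies the amplitude of each hop into $\rr$ by $e$. Also, $e^tf(t)$ is at most the function obtained from $f$ by the replacement $v(n)\to v(n)-n/\beta$. We resum the series and use $2|\Psi_\rr^\dagger\Psi_{\rr'}|\le n_\rr+n_{\rr'}$. The left side of Eq.~\eqref{eq:moment} is then at most $\langle\prod_{\rr\in A'}e^{Cn_\rr}\rangle$, where $A'$ consists of $A$ and its neighbors.

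The model~\eqref{eq:lattice} is reflection positive, so the chessboard estimate~\cite{FILS} gives
\begin{equation}
\Big\langle\prod_{\rr\in A'}e^{Cn_\rr}\Big\rangle\le\Big\langle\prod_{\text{all }\rr}e^{Cn_\rr}\Big\rangle^{|A'|/\mathcal N^2}.
\end{equation}
The kinetic energy lies between $0$ and $8J\sum_\rr n_\rr$. The last average is therefore at most the $\mathcal N^2$th power of a ratio of finite single-site integrals. Since $|A'|\le5|A|$, Eq.~\eqref{eq:moment} follows.

At most $16^\ell$ connected sets of $\ell$ sites contain the origin. Take $C_0\geq1$ and set $B=1+\ln(16C_0)$. By Markov's inequality, except with probability $e^{-\ell}$ every such set satisfies
\begin{equation}\label{eq:sparse}
\sum_{\rr\in A}(t_\rr+h_\rr)\le B\ell .
\end{equation}

\subsection{Suppression of long down loops}

Let $P_\ell$ be the probability that some down loop $\Gamma$ through the origin visits exactly $\ell\ge2$ sites. Denote this connected set of sites by $A$. Suppose that $\lambda\ge q-\delta$ and that $A$ satisfies Eq.~\eqref{eq:sparse}.

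Compare the diagram with the one in which $\Gamma$ is relabeled up. By Eqs.~\eqref{eq:e} and~\eqref{eq:weight},
\begin{equation}\label{eq:flip}
\frac{\text{weight}(\Gamma\text{ down})}{\text{weight}(\Gamma\text{ up})}\le e^{2\beta\delta B\ell}\prod_{\rr\in A}e^{-2\beta q\,o_\rr}.
\end{equation}
Here $o_\rr$ is the total time of the pairs that $\Gamma$ shares with down loops confined to the site $\rr$. Relabeling is one-to-one on diagrams with a marked loop. We can thus bound $P_\ell$ by summing the right side of Eq.~\eqref{eq:flip} over marked up loops and averaging. In doing so we retain only the constraint $\sum_Ah_\rr\le B\ell$.

Condition on the \emph{exterior data}. These are the hops, the labels of their strands, and the way incoming strands are connected to outgoing strands at each site. They determine every loop that visits more than one site, and all the $h_\rr$. The weight factorizes over sites, so the interiors of different sites are conditionally independent.

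At each $\rr\in A$ the event $o_\rr\ge1$ has positive conditional probability. To see this, take any allowed interior and cut one of the pairs traversed by $\Gamma$. Insert a vertex
\begin{equation}
\Phi^*_{ij}\,\Phi_{ik}\,\Phi^*_{lk}\,\Phi_{lj},
\end{equation}
and pair its middle two factors by $\delta_{il}\delta_{kk}$. The outer factors reduce to $\Phi^*_{ij}\Phi_{ij}$. They can be paired with the two cut ends so that the original connections are restored, with $\Gamma$ running along $i$. The index $k$ forms a new loop, confined to $\rr$, which shares a pair with $\Gamma$. Label this loop down and give that pair a time of at least one. These diagrams have positive weight because $s>0$.

At a site with $h_\rr\le2B$, there are finitely many possibilities for the exterior data and for the choice of strands belonging to $\Gamma$. For each of them, the weight just constructed is bounded below and the total interior weight is bounded above, uniformly for bounded $\lambda$. Since $q>0$, there is a $\vartheta<1$ such that
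\begin{equation}
\big\langle e^{-2\beta q\,o_\rr}\,\big|\,\text{exterior data}\big\rangle\le\vartheta\quad\text{if }h_\rr\le2B .
\end{equation}
At least half the sites of $A$ have $h_\rr\le2B$, and there are at most $2h_{\mathbf 0}$ choices of $\Gamma$. Hence
\begin{equation}
P_\ell\le e^{-\ell}+2\langle h_{\mathbf 0}\rangle\,e^{2\beta\delta B\ell}\,\vartheta^{\ell/2}.
\end{equation}
Choose $B$ and $\vartheta$ uniformly for $0\le\lambda\le q$, and then choose $0<\delta\le q$ with $8\beta\delta B\le\ln(1/\vartheta)$. For any $\lambda>q$ the same argument applies with $\delta=0$. In both cases
\begin{equation}\label{eq:tail}
P_\ell\le Ce^{-\ell/\xi_0}
\end{equation}
for some finite $\xi_0$.

\subsection{Superfluid densities and correlations}

A hop whose strands have labels $d,d'$ carries $m=1-d-d'$. Let $W$ be the net number of hops crossing a cut perpendicular to the twist, and let $W_\downarrow$ be the total winding number of the down loops. The twist multiplies each diagram by $\exp[iL(\kappa_nW_n+\kappa_sW_s)]$, where $W_n=W$ and $W_s=W-W_\downarrow$. These winding numbers have zero mean by reflection symmetry. Equation~\eqref{eq:rho} then gives $\rho_{ij}=2\pi\tau\langle W_iW_j\rangle$, as in Ref.~\cite{PC}, and so
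\begin{equation}\label{eq:wind}
\begin{split}
\rho_{nn}-\rho_{ns}&=2\pi\tau\langle WW_\downarrow\rangle,\\
\rho_{ns}-\rho_{ss}&=2\pi\tau\langle WW_\downarrow-W_\downarrow^2\rangle .
\end{split}
\end{equation}

Now $W_\downarrow=0$ unless a down loop visits at least $\mathcal N$ sites. By Eq.~\eqref{eq:tail} this has probability at most $C\mathcal N^2e^{-\mathcal N/\xi_0}$. Also $|W_\downarrow|\le2\sum_\rr h_\rr$, so Eq.~\eqref{eq:moment} gives $\langle W_\downarrow^4\rangle\le C\mathcal N^8$. The Cauchy-Schwarz inequality then shows that $\langle W_\downarrow^2\rangle$ is exponentially small in $\mathcal N$. Finally, $2\pi\tau\langle W^2\rangle=\rho_{nn}\le\langle n\rangle$ is bounded. A second use of Cauchy-Schwarz in Eq.~\eqref{eq:wind} proves Eq.~\eqref{eq:lock}.

For the correlations, note that $F_x+iF_y=2\sum_j\Phi^*_{\uparrow j}\Phi_{\downarrow j}$. Each of $G_0$, $G_{-1}$ and $G_\perp$ is a finite positive combination of monomials inserted at $\mathbf 0$ and $\rr$. Their diagrams have positive weights and contain open strands. In each monomial, the $\Phi$ and $\Phi^*$ factors at the origin carry different numbers of down indices. Some open down strand $\Gamma$ must therefore join $\mathbf 0$ to $\rr$, and it visits at least $|\rr|$ sites.

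We repeat the argument above for this strand, with all weights divided by $Z$. Equation~\eqref{eq:moment} holds up to a constant factor, since the inserted monomial is bounded by $Ce^{n_{\mathbf 0}+n_\rr}$. Relabeling $\Gamma$ produces a diagram for another monomial of the same degree, whose expectation is bounded. The ends of the open strands are included in the exterior data. Strands visiting $\ell$ sites therefore contribute at most $Ce^{-\ell/\xi_0}$, after decreasing $\delta$ and increasing $\xi_0$ if necessary. Summing over $\ell\ge|\rr|$ proves Eq.~\eqref{eq:expdecay}.

\section{Proof of Result 2}\label{app:power}

We reduce the model to a diluted XY model, following a strategy used for anisotropic Heisenberg spins in Ref.~\cite{GM}. We use the following theorem~\cite{DG}. Place an XY model on the open sites of supercritical Bernoulli percolation on $\mathbb Z^2$. If its coupling exceeds a threshold that depends on the density of open sites, the averaged two-point function in the infinite-volume free state is bounded below by a power of the distance.

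Call $m$ occupied if $\psi_m\ne0$ in the ground state. Let $2a_0$ be the smallest ground-state value of an occupied $|\psi_m|$ over the chosen interval of $\lambda$. Call a site \emph{good} if $|\psi_m|>a_0$ for every occupied $m$, and \emph{bad} otherwise. By compactness there is an $\varepsilon>0$ such that $V\ge\min V+\varepsilon$ at every bad site.

Fix a site $\rr_0$, and condition on which of the other sites are good. Each $\Psi_\rr$ is then restricted to one of three fixed sets (good, bad or unrestricted), each of which contains a ball. Take $J\le1$ and $\beta\ge1$ in fixed units. We apply $2J|\Psi_\rr^\dagger\Psi_{\rr'}|\le16n_\rr+n_{\rr'}/16$ in the numerator and denominator of the single-site conditional average. The quartic growth of $V$ then gives
\begin{equation}
\big\langle e^{\beta n_\rr}\,\big|\,\text{other fields}\big\rangle\le\exp\Big(\beta C+\frac\beta8\sum_{\rr'\sim\rr}n_{\rr'}\Big),
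\end{equation}
with $C$ independent of $\beta$ and $J$. Let $X=\max_\rr\langle e^{\beta n_\rr}\rangle$ in the conditioned measure, which is finite on a finite lattice. H\"older's inequality gives $X\le e^{\beta C}X^{1/2}$, so $X\le e^{2\beta C}$.

Except with probability $4e^{-\beta}$, all neighbors of $\rr_0$ therefore have $n\le2C+1$. The kinetic energy of the four bonds at $\rr_0$ is nonnegative. For such neighbors it is at most $\varepsilon/4$ when $\Psi_{\rr_0}$ is near a minimum of $V$, provided $J\le J_0$ with $J_0$ small enough. The probability that $\rr_0$ is bad thus tends to zero as $\beta\to\infty$, uniformly in the conditioning. For large $\beta$ the good sites stochastically dominate Bernoulli percolation of density $0.9$.

Now condition on all the amplitudes $|\psi_m(\rr)|$. The phases $\theta_m$ interact through ferromagnetic cosines. These are the hopping terms and the exchange term $-2s|\psi_0^2\psi_1\psi_{-1}|\cos(\theta_1+\theta_{-1}-2\theta_0)$. By Ginibre's inequalities~\cite{Ginibre}, the average cosine of any integer combination of phases is nonnegative and nondecreasing in each coupling. We may therefore drop the exchange term. For occupied $m$ we also reduce the hopping to $2\beta Ja_0^2$ between good sites of a fixed box, and to zero elsewhere.

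This leaves independent copies of a diluted XY model. Let $\mathcal G(\rr)$ be its two-point function, and let an overline denote the average over good sites. Then
\begin{equation}
G_m\ge a_0^2\,\overline{\mathcal G},\qquad G_\perp\ge2a_0^4\,\overline{\mathcal G^2}\ge2a_0^4\,\overline{\mathcal G}^{\,2},
\end{equation}
where the second bound applies in the broken-axisymmetric phase. Since $\mathcal G$ increases with the set of good sites, $\overline{\mathcal G}$ is at least its Bernoulli average. We let $\mathcal N\to\infty$ and then enlarge the box. The theorem of Ref.~\cite{DG} gives Result 2 once $\beta J$ is large.

\section{Reduction to a scalar field}\label{app:oneloop}

Write $\Psi$ as six real fields, and let $\omega_i$ be the eigenvalues of half the Hessian of $V$. All six fields have the same kinetic energy, so the one-loop potential is
\begin{equation}
V_1=\frac{k_BT}{2}\sum_i\int\frac{d\mathbf k}{(2\pi)^2}\ln(\epsilon_{\mathbf k}+\omega_i).
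\end{equation}
We evaluate this at a ground-state boundary, along the valley on which the gapped fields minimize $V$ at fixed $\phi$. There $V=\text{const}+u|\phi|^4/2$ to leading order. The one-loop shift of $\Delta$ is $\frac12\sum_i\gamma_iI(\omega_i)$, where $\gamma_i=d\omega_i/d|\phi|^2$.

The two components of $\phi$ have $\gamma_i=3u$ and $u$, and the majority phase has $\gamma_i=0$. Together these modes give the Hartree term of the scalar theory, which is already contained in Eq.~\eqref{eq:PRS}. Let $\gamma_n$ be the slope of the density mode, and let $\gamma_s$ be the sum of the slopes of the two gapped spin modes. The transition is then at
\begin{equation}\label{eq:master}
-\Delta=2u\tau\ln\frac{\xi_\mu\Lambda}{2\pi u\tau}+\frac{\gamma_s}2I(D_s)+\frac{\gamma_n}2I(D_n),
\end{equation}
with $\Delta$ taking its tree-level value. The Laplacian of $V$ gives $\sum_i\omega_i=\text{const}+(8g+4s)n$. Hence
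\begin{equation}\label{eq:trace}
4u+\gamma_n+\gamma_s=(8g+4s)p,\qquad p=\frac{dn}{d|\phi|^2},
\end{equation}
and only $u$, $p$ and $\gamma_n$ need to be calculated.

\subsection{Easy-axis boundary}

The background is $\psi_1=\sqrt n$, with $\phi=\psi_0$ and $\Delta=\lambda-q$. At $\lambda=q$,
\begin{equation}
V=\frac g2n^2-\mu n+2q|\psi_{-1}|^2+\frac s2|\phi^2-2\psi_1\psi_{-1}|^2,
\end{equation}
so $D_n=2gn$ and $D_s=2(q+sn)$. Minimizing gives $\psi_{-1}=s\sqrt n\,\phi^2/D_s$, $p=0$, and
\begin{equation}
u=s-\frac{2s^2n}{D_s}=\frac{sq}{q+sn}.
\end{equation}
Apply half the Hessian to the unit vector along $\Psi$. Through order $|\phi|^2$, the result is $2gn$ times that vector plus a term of order $|\phi|^2$ along $\psi_{-1}$. The latter is off-diagonal, so $\gamma_n=0$. Equation~\eqref{eq:trace} then gives $\gamma_s=-4u$, and Eq.~\eqref{eq:master} becomes Eq.~\eqref{eq:EA}.

\subsection{Polar boundary}

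The background is $c=\sqrt n$. For real fields $X=(a,b,c)$, half the Hessian is
\begin{equation}
\begin{split}
\mathcal M={}&(gn-\mu)\mathbb I+\begin{bmatrix}q&-\lambda&0\\-\lambda&q&0\\0&0&0\end{bmatrix}+2gXX^{\mathrm T}\\
&+sS\sigma+2s(\sigma X)(\sigma X)^{\mathrm T},
\end{split}
\end{equation}
where $\sigma=\mathrm{diag}(1,-1,1)$. In the polar state $\mathcal M_{cc}=2g_nn=D_n$. The $(a,b)$ block has eigenvalues $q-sn\pm\sqrt{\lambda^2+s^2n^2}$, the smaller of which is $\Delta$. The imaginary parts of $a$ and $b$ give the same two eigenvalues.

On the boundary $2sn=q(1-x^2)$. The eigenvalues are then $0$ and $D_s=qy$, with eigenvectors $(x,1)/\sqrt y$ and $(1,-x)/\sqrt y$. Along the valley $a=xb$ and $|\phi|^2=yb^2$. Minimizing Eq.~\eqref{eq:Vreal} over $n$ gives $g_nn=\mu+2sb^2$ and a quartic energy $2sgb^4/g_n$. These yield $p$ and $u$ in Eq.~\eqref{eq:polarpar}.

Stationarity in $c$ gives $\mathcal M_{cc}=2g_nc^2$, which changes by $-2g_n(1-p)|\phi|^2$. The elements coupling $c$ to the soft and gapped eigenvectors are, respectively,
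\begin{equation}
2g_n\sqrt n\,(1-p)|\phi|,\qquad 4sx\sqrt n\,|\phi|/y .
\end{equation}
Second-order perturbation theory then gives
\begin{equation}
\gamma_n=-2g_n(1-p)+2g_n(1-p)^2+\frac{16s^2nx^2}{y^2(D_n-D_s)},
\end{equation}
as stated in Eq.~\eqref{eq:polarpar}. Eliminating $\gamma_s$ between Eqs.~\eqref{eq:master} and~\eqref{eq:trace} gives Eq.~\eqref{eq:polar}.

\end{document}
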